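\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prp}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\X}{\bm{X}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\zero}{\bm{0}_p}
\newcommand{\ph}{\hat p_2}

\begin{document}
\title{Short Proofs of Dominance for Bayesian Predictive Densities in a Chi-squared Model with an Auxiliary Normal Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns Kullback--Leibler prediction of a Chi-squared variable from a second Chi-squared variable and a normal vector with unknown mean, all three sharing one unknown scale.
Hamura and Kubokawa (2020) proved three theorems stating that certain hierarchical Bayesian predictive densities dominate the best equivariant one.
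We give short proofs of all three, including the cases of equality, from the monotonicity of a single likelihood ratio.
The first theorem reduces to the convexity of a function of one variable.
The other two reduce to the Neyman--Pearson inequality, which also removes a restriction on the degrees of freedom.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Let
\[
\X \sim {\rm N}_p(\bmu,\eta^{-1}I_p),\qquad V\sim \eta^{-1}\chi^2(n_1),\qquad W\sim \eta^{-1}\chi^2(n_2)
\]
be independent.
The integer $p\ge1$ and the real numbers $n_1,n_2>0$ are given, while $\bmu\in\mathbb{R}^p$ and $\eta>0$ are unknown.
We write $P$ and $E$ for probability and expectation in this model.
Having seen $(\X,V)$, we estimate the density $p_2(w|\eta)$ of $W$ by a density $\ph(w;\X,V)$ and incur the Kullback--Leibler risk
\[
R((\bmu,\eta),\ph)=E\Big[\log\frac{p_2(W|\eta)}{\ph(W;\X,V)}\Big].
\]

Let $\ph^{(\pi)}$ denote the posterior mean of $p_2(\cdot|\eta)$ under a prior $\pi$.
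The benchmark is the best equivariant density, which comes from $\pi_0(\bmu,\eta)=\eta^{-1}$.
Its competitors come from the priors of Maruyama and Strawderman (2012),
\[
\pi_{b,a}(\bmu,\eta)=\int_0^1 {\rm N}_p\Big(\bmu\,\Big|\,\zero,\frac{1-\gamma}{\gamma\eta}I_p\Big)(1-\gamma)^{b-1}(\gamma\eta)^{-a-1}\,d\gamma,\qquad b>0,\quad a<p/2.
\]
The question is the sign of
\[
\Delta=R((\bmu,\eta),\ph^{(\pi_{b,a})})-R((\bmu,\eta),\ph^{(\pi_0)}).
\]

Hamura and Kubokawa (2020) gave conditions for $\Delta\le0$ in their Theorems 3.1--3.3.
These are predictive counterparts of the results of Stein (1964) and Brewster and Zidek (1974) on estimating a variance.
Each theorem has its own proof, and we know of no later proofs.
For $b=n_1/2$, they expand a bound on $\Delta$ as a Poisson mixture and determine the sign of every term, using a hypergeometric identity, differencing, two integrations by parts and a limit.
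For $b=1$ and $n_1>2$, they rely on a lemma of Kato (2009) about ratios of beta quantile functions.
For $b=1$ and $a=p/2-1$, they use a logarithmic series, Gauss's multiplication formula and an inequality for digamma series.

We prove all three theorems without these steps.
The difference of the two log densities is a function of
\begin{equation}
\rho=\frac{V+W}{V+W+\|\X\|^2}\qquad\text{and}\qquad S=\frac{W}{V+W},
\label{eq:rhoS}
\end{equation}
and the likelihood ratio of this pair is a monotone function of $\rho$ alone.
For $b=n_1/2$, we condition on $\rho$ instead of the Poisson index.
The bound on $\Delta$ becomes the mean of a convex function of $\rho$ that vanishes at zero, so only $\bmu=\zero$ has to be checked.
For $b=1$, we observe that $\Delta$ is an integral of the difference between the powers of two $F$-tests of equal size, one of which ignores $W$.
The other is most powerful among tests based on $(\rho,S)$, which determines the sign for every $n_1>0$.

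These two reductions are our contribution, and the tools applied to them are classical.
The comparison of tests is that of Neyman and Pearson (1933).
That the power of the $F$-test increases with the denominator degrees of freedom is found in Ghosh (1973) and Das Gupta and Perlman (1974).
Monotone likelihood ratios are a familiar means of reducing a risk comparison to one parameter value; see Brown, Johnstone and MacGibbon (1981) for the general theory and Kubokawa, Marchand and Strawderman (2014) for an instance in prediction.
Boisbunon and Maruyama (2014), predicting a normal vector, bounded the terms of a risk difference by multiples of the mean of the analogue of $\rho$.
Maruyama (2026) used a sign-change argument for the variance estimator that corresponds to $b=n_1/2$.
The formulas of Section \ref{sec:densities} and the bound (\ref{eq:Mbound}) appear in other notation in Hamura and Kubokawa (2020), who build on Boisbunon and Maruyama (2014).
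We derive them here, so no result of these papers is assumed.

\section{Bayesian Predictive Densities}
\label{sec:densities}
This section records the ratio of the two predictive densities.
Put
\[
k=n_1/2,\qquad l=n_2/2,\qquad N=k+l,\qquad m=p/2,\qquad \alpha=m-a>0,\qquad T=\|\X\|^2 .
\]
For $\tau,t>0$, define
\begin{equation}
H_\tau(t)=\frac{t^\alpha}{B(\alpha,\tau)}\int_0^1\frac{(1-\gamma)^{b-1}\gamma^{\alpha-1}}{(1+t\gamma)^{\alpha+\tau}}\,d\gamma .
\label{eq:H}
\end{equation}

\begin{prp}
\label{prp:ratio}
The risk of $\ph^{(\pi_0)}$ is finite, and for $T>0$,
\[
\frac{\ph^{(\pi_{b,a})}(w;\X,V)}{\ph^{(\pi_0)}(w;\X,V)}=\frac{H_N(T/(V+w))}{H_k(T/V)} .
\]
\end{prp}

Let $Y_\tau$ be the ratio of independent $\chi^2(2\alpha)$ and $\chi^2(2\tau)$ variables.
Its density on $(0,\infty)$ is $y^{\alpha-1}(1+y)^{-\alpha-\tau}/B(\alpha,\tau)$.
When $b=1$, the substitution $y=t\gamma$ shows that $H_\tau$ is the distribution function of $Y_\tau$.

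For any $b$, we may instead put $r=1/(1+t)$ and $\gamma=ry/(1+ry)$.
Then $1+t\gamma=(1+y)/(1+ry)$ and $d\gamma=r(1+ry)^{-2}dy$, so
\[
H_\tau(t)=(1-r)^\alpha E[(1+rY_\tau)^{\tau-b}].
\]
When $b=k$, the expectation in $H_k$ equals one.
Since $(T+V)/(T+V+W)=1-\rho S$, in this case
\begin{equation}
\frac{\ph^{(\pi_{k,a})}(W;\X,V)}{\ph^{(\pi_0)}(W;\X,V)}=(1-\rho S)^\alpha M(\rho),\qquad\text{where}\quad M(r)=E[(1+rY_N)^l].
\label{eq:ratio_k}
\end{equation}

\section{Dominance Conditions}
\label{sec:dominance}
We begin with $b=n_1/2$.
Let $\psi$ be the digamma function and set
\[
(c_1,c_2)=
\begin{cases}
\big(B(\alpha,k)/B(\alpha,N)-1,\ 1\big), & l\le1,\\[2pt]
\big(\alpha/(N-1),\ l\big), & l>1.
\end{cases}
\]
Both constants are positive.
The following is Theorem 3.1 of Hamura and Kubokawa (2020).

\begin{thm}
\label{thm:k}
Let $b=n_1/2$, and let $a<p/2$ be such that
\begin{equation}
\frac{\alpha}{c_2}\{\psi(N+m)-\psi(k+m)\}\le\int_0^1\frac{(1-r)^{N+m-1}}{r}\{1-(1+c_1r)^{-N}\}\,dr .
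\label{eq:condition}
\end{equation}
Then $\Delta\le0$ at every $(\bmu,\eta)$, and $\Delta<0$ whenever $\bmu\ne\zero$.
\end{thm}

We turn to $b=1$.

\begin{thm}
\label{thm:one}
Let $b=1$ and $0\le a<p/2$, with $n_1,n_2>0$ arbitrary.
Then $\Delta=0$ if $a=0$ and $\bmu=\zero$, and $\Delta<0$ in all other cases.
\end{thm}

Theorem 3.2 of Hamura and Kubokawa (2020) is the case $n_1>2$.
Their Theorem 3.3 is the case $a=p/2-1$ with $p\ge2$.

The same proofs give two exact criteria.
They extend Corollary 3.2 of that paper, which treats $n_2=2$ and $b=n_1/2$.

\begin{cor}
\label{cor:exact}
Let $a<p/2$.
\begin{itemize}
\item[{\rm (i)}] For $b=1$, the density $\ph^{(\pi_{b,a})}$ dominates $\ph^{(\pi_0)}$ exactly when $a\ge0$.
\item[{\rm (ii)}] For $b=n_1/2$ and $n_2\le2$, it dominates $\ph^{(\pi_0)}$ exactly when $\Delta\le0$ at $\bmu=\zero$.
\end{itemize}
\end{cor}

\section{Appendix}
For $s>0$, let $E_s$ denote expectation in the reference model $P_s$ in which $T$, $V$ and $W$ are independent $\chi^2(2s)$, $\chi^2(n_1)$ and $\chi^2(n_2)$ variables.
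In that model, $\rho$ and $S$ are defined by (\ref{eq:rhoS}) with $T$ in place of $\|\X\|^2$.

\subsection{Lemma}
The only lemma we need is the usual formula for the noncentral beta density.

\begin{lem}
\label{lem:LR}
Under both $P$ and $P_s$, the variable $S$ is ${\rm Beta}(l,k)$ and is independent of $\rho$.
The law of $(\rho,S)$ under $P$ has density $L_s(\rho)$ with respect to its law under $P_s$, where
\begin{equation}
L_s(r)=\sum_{z=0}^\infty \frac{e^{-\theta}\theta^z}{z!}\,\frac{B(N,s)}{B(N,m+z)}(1-r)^{m-s+z},\qquad \theta=\frac{\eta\|\bmu\|^2}{2}.
\label{eq:L}
\end{equation}
For $s\le m$, the function $L_s$ is strictly decreasing on $(0,1)$, except that $L_s\equiv1$ if $s=m$ and $\bmu=\zero$.
\end{lem}

\noindent
{\bf Proof.}\ \ In both models $S$ is ${\rm Beta}(l,k)$ and independent of $(V+W,T)$, hence of $\rho$.
Under $P_s$, we have $\rho\sim{\rm Beta}(N,s)$.
Under $P$, the variable $\eta T$ is a mixture of $\chi^2(2m+2z)$ variables with ${\rm Po}(\theta)$ weights, so $\rho$ is the same mixture of ${\rm Beta}(N,m+z)$ variables.
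Dividing the densities gives (\ref{eq:L}).
The series converges because the ratio of beta functions grows polynomially in $z$.
The last assertion follows term by term.
\hfill$\Box$

\subsection{Proofs}

\noindent
{\bf Proof of Proposition \ref{prp:ratio}.}\ \ Under the hierarchical prior, integrating out $\bmu$ gives $\X|(\gamma,\eta)\sim{\rm N}_p(\zero,(\gamma\eta)^{-1}I_p)$.
The posterior densities of $\eta$ under $\pi_0$ and $\pi_{b,a}$ are therefore proportional to
\[
\eta^{\tau-1}e^{-\eta u/2}\qquad\text{and}\qquad
\eta^{\tau+\alpha-1}\int_0^1(1-\gamma)^{b-1}\gamma^{\alpha-1}e^{-\eta(u+\gamma T)/2}\,d\gamma
\]
with $(\tau,u)=(k,V)$.
The integrals of these two expressions over $\eta$ are
\[
\Gamma(\tau)(2/u)^\tau\qquad\text{and}\qquad \Gamma(\tau)(2/u)^\tau\,\Gamma(\alpha)(2/T)^\alpha H_\tau(T/u).
\]
Multiplying either expression by $p_2(w|\eta)$ changes $(\tau,u)$ to $(N,V+w)$, up to a common factor depending only on $w$.
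This gives the stated ratio.
It also shows that $\log\{p_2(W|\eta)/\ph^{(\pi_0)}(W;\X,V)\}$ is a linear combination of $1$, $W$, $\log V$ and $\log(V+W)$, all of which are integrable.
\hfill$\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{thm:k}.}\ \ First,
\begin{equation}
M(r)\ge(1+c_1r)^{c_2},\qquad 0\le r\le1.
\label{eq:Mbound}
\end{equation}
Indeed, $M$ increases from $M(0)=1$ to $M(1)=B(\alpha,k)/B(\alpha,N)$.
If $l\le1$, it is concave and lies above its chord.
If $l>1$, Jensen's inequality applies with $E[Y_N]=\alpha/(N-1)$.
By (\ref{eq:ratio_k}), (\ref{eq:Mbound}) and the independence of $S$ and $\rho$,
\[
\Delta\le E[g(\rho)],\qquad\text{where}\quad g(r)=-\alpha E[\log(1-rS)]-c_2\log(1+c_1r).
\]

The function $g$ is bounded on $[0,1]$, since $\log(1-S)$ is integrable.
It is strictly convex and $g(0)=0$, so $g(r)/r$ is strictly increasing.
If $\bmu\neq\zero$, then $L_m$ is strictly decreasing.
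Hence, for an independent copy $\rho'$ of $\rho$ under $P_m$,
\[
0>\frac12E_m\Big[\rho\rho'\Big\{\frac{g(\rho)}{\rho}-\frac{g(\rho')}{\rho'}\Big\}\{L_m(\rho)-L_m(\rho')\}\Big]
=E[g(\rho)]\,E_m[\rho]-E_m[g(\rho)]\,E[\rho].
\]
If $\bmu=\zero$, then $E[g(\rho)]=E_m[g(\rho)]$.
Both conclusions of the theorem thus follow from $E_m[g(\rho)]\le0$.

It remains to see that this inequality is (\ref{eq:condition}).
As $E[\log\chi^2(2\nu)]=\log2+\psi(\nu)$, we have
\[
-E_m[\log(1-\rho S)]=E_m\Big[\log\frac{T+V+W}{T+V}\Big]=\psi(N+m)-\psi(k+m).
\]
For the other term, apply $\log(y/x)=\int_0^\infty(e^{-tx/2}-e^{-ty/2})\,dt/t$ with $x=T+V+W$ and $y=T+(1+c_1)(V+W)$.
Tonelli's theorem and the Chi-squared Laplace transform give
\[
E_m[\log(1+c_1\rho)]=\int_0^\infty(1+t)^{-N-m}\Big\{1-\Big(1+\frac{c_1t}{1+t}\Big)^{-N}\Big\}\frac{dt}{t}.
\]
With $r=t/(1+t)$, this is the right-hand side of (\ref{eq:condition}).
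\hfill$\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{thm:one}.}\ \ Put $U_1=H_k(T/V)$ and $U_2=H_N(T/(V+W))$.
Since $H_\tau$ is the distribution function of $Y_\tau$, both variables are uniform on $(0,1)$ under $P_\alpha$.
Their logarithms are integrable under $P$, because (\ref{eq:H}) gives $H_\tau(1)\min(1,t^\alpha)\le H_\tau(t)\le1$.
By Proposition \ref{prp:ratio},
\begin{equation}
\Delta=E[\log U_1]-E[\log U_2]=-\int_0^1\{P(U_2>u)-P(U_1>u)\}\frac{du}{u}.
\label{eq:power}
\end{equation}

We have $T/(V+W)=(1-\rho)/\rho$ and $T/V=(1-\rho)/\{\rho(1-S)\}$.
So $U_1$ and $U_2$ are functions of $(\rho,S)$, and $U_2$ is a strictly decreasing function of $\rho$.
Apply Lemma \ref{lem:LR} with $s=\alpha\le m$.
If $a=0$ and $\bmu=\zero$, then $U_1$ and $U_2$ are uniform under $P$ as well, and $\Delta=0$.
Otherwise $L_\alpha(\rho)=\lambda(U_2)$ for a strictly increasing function $\lambda$ on $(0,1)$.
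Fix $u\in(0,1)$.
Since $P_\alpha(U_2>u)=P_\alpha(U_1>u)$,
\begin{equation}
P(U_2>u)-P(U_1>u)=E_\alpha\big[\{\lambda(U_2)-\lambda(u)\}\{1(U_2>u)-1(U_1>u)\}\big].
\label{eq:NP}
\end{equation}
Both factors are nonnegative when $U_2>u$ and nonpositive when $U_2\le u$.
Their product is positive on the event
\[
\{U_2<u<U_1\}=\{H_k^{-1}(u)V<T<H_N^{-1}(u)(V+W)\}.
\]
This is a nonempty open set of values of $(T,V,W)$ in $(0,\infty)^3$, so it has positive probability.
Thus (\ref{eq:NP}) is positive for every $u$, and (\ref{eq:power}) gives $\Delta<0$.
\hfill$\Box$

\bigskip

\noindent
{\bf Proof of Corollary \ref{cor:exact}.}\ \ In (i), sufficiency is Theorem \ref{thm:one}.
If $a<0$ and $\bmu=\zero$, then (\ref{eq:L}) shows that $L_\alpha(r)\propto(1-r)^a$ is strictly increasing.
Equations (\ref{eq:power}) and (\ref{eq:NP}) then hold with $\lambda$ strictly decreasing, and $\Delta>0$.

In (ii), necessity is immediate.
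For sufficiency, put $g_*(r)=-\alpha E[\log(1-rS)]-\log M(r)$, so that $\Delta=E[g_*(\rho)]$ by (\ref{eq:ratio_k}).
Since $M$ is concave for $l\le1$, the bounded function $g_*$ is strictly convex, and $g_*(0)=0$.
The hypothesis says that $E_m[g_*(\rho)]\le0$.
The second paragraph of the proof of Theorem \ref{thm:k}, with $g_*$ in place of $g$, gives $\Delta<0$ for $\bmu\ne\zero$.
\hfill$\Box$

\end{document}
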